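\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Boundary regularity for the Landau-Lifshitz-Gilbert equation]{Absence of boundary singularities for the Landau-Lifshitz-Gilbert equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Landau-Lifshitz-Gilbert equation from a compact surface to $S^2$, with smooth Dirichlet data and any positive damping, we prove that no singularity forms on the boundary in finite time. There is no restriction on the energy, on the number or orientation of the bubbles, or on the shape of the boundary. In particular, all singular points of the Struwe solution on a planar domain are interior points.
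\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the location of singularities for the Landau-Lifshitz-Gilbert equation, the basic evolution equation of micromagnetism, which combines the harmonic map heat flow with the Schr\"odinger map flow. On a surface the equation is energy critical, and a smooth solution may break down in finite time by concentrating energy at isolated points. For the Dirichlet problem, the existence theory allows these points to lie on the boundary, although in the known examples they are interior. We show that they are always interior.

Let $(M,g)$ be a compact Riemannian surface with smooth boundary, let $\varphi\in C^\infty(\partial M,S^2)$, and let $\alpha>0$, $\beta\in\R$. We study maps $u:M\times[0,T)\to S^2\subset\R^3$ satisfying
\begin{equation}\label{LLG}
\begin{cases}
\partial_tu=-\alpha\,u\times(u\times H)+\beta\,u\times H,\quad H=\Delta_gu+h(x,t,u),&\text{in }M\times[0,T),\\
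u=\varphi,&\text{on }\partial M\times[0,T).
\end{cases}
\end{equation}
The lower order field $h\in C^\infty(M\times[0,T]\times S^2,\R^3)$ can represent anisotropy and an applied field. We write $E(u;A)=\int_A|\nabla u|^2$.

For the harmonic map heat flow, Struwe \cite{Struwe} and, in the presence of a boundary, Chang \cite{Chang} constructed global weak solutions with finitely many singular points. The corresponding theory for \eqref{LLG} is due to Guo and Hong \cite{GH} on closed surfaces and to Harpes \cite{Harpes} on planar domains; see also \cite{KMMS}. Interior blow-up does occur. For the heat flow we refer to \cite{CDY,DPW}. For $\beta\ne0$ it was predicted in \cite{BW} and constructed in \cite{XZ,WZZ}.

At the boundary, Lemaire's theorem \cite{Lemaire} says that a finite energy harmonic map on a half-plane with constant boundary values is constant. Hence a bubble must be much smaller than its distance to the boundary (see \cite{Harpes}, and \cite{HW,JLZ} for sequences of approximate solutions). This does not prevent the distance from tending to zero as well. To our knowledge, that possibility has remained open for the Landau-Lifshitz-Gilbert equation. Our main result excludes it.

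\begin{thm}\label{main}
Let $T<\infty$ and let $u\in C^\infty(M\times[0,T),S^2)$ solve \eqref{LLG}. Then for every $x_0\in\partial M$,
\begin{equation}\label{noconc}
\lim_{r\to0}\limsup_{t\uparrow T}E\big(u(t);B_r(x_0)\big)=0,
\end{equation}
and $u$ extends smoothly to a neighborhood of $\partial M\times[0,T]$ in $M\times[0,T]$.
\end{thm}

\begin{rem}
The solution may blow up at interior points at the same time $T$. We make no assertion about the limit $t\to\infty$ or about the undamped case $\alpha=0$.
\end{rem}

The main difficulty comes from the precession term. It destroys the parabolic Bochner and monotonicity formulas of the heat flow. Heuristically, it also deflects bubbles of opposite orientation in opposite directions, so that a pair of them could propel itself towards a boundary which repels each one separately. We therefore do not follow individual bubbles. We show instead that a cluster of size $d$ at the boundary dissipates too little energy to move by a distance comparable to $d$.

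The proof has three ingredients. The first is a quantitative version of Lemaire's theorem which is linear in the tension field (Proposition \ref{lemaire}). It follows from a Pohozaev estimate and a Bochner inequality for a logarithm of the energy density. The second is a quantization estimate for arbitrary bubble configurations (Proposition \ref{quant}). Estimates of this kind go back to Topping \cite{Topping}. The closest one is due to Waldron \cite{Waldron}, and related inequalities are applied to finite time singularities of the heat flow in \cite{Waldron2,RWW}. We need a version at the boundary whose constant tends to zero, and we prove it by counting preimages. The third ingredient is a Caccioppoli inequality for the difference between $u$ and a smooth solution from which the cluster has been removed (Theorem \ref{model}).

Theorem \ref{main} applies directly to weak solutions. Let $\Omega\subset\R^2$ be a bounded smooth domain, let $h=0$, and let $u_0\in H^1(\Omega,S^2)$ have trace $\varphi$. The \emph{Struwe solution} \cite{Harpes} with initial value $u_0$ is a global weak solution of \eqref{LLG}. It is smooth on $\overline\Omega\times(0,\infty)$ except at finitely many points $(x_0,T)$, and at each of them \eqref{noconc} fails.

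\begin{thm}\label{app}
Every singular point of the Struwe solution lies in $\Omega\times(0,\infty)$.
\end{thm}

Section 2 contains the small energy regularity lemma, the estimates for a single map, and the known results that we use. In Section 3 we treat a model case and then prove Theorems \ref{main} and \ref{app}.

\medskip
\noindent\textbf{Notations:} We put $\R^2_+=\{x_2\ge0\}$, $D_r=\{|x|\le r\}$, $D_r^+=D_r\cap\R^2_+$, $\partial^0D_r^+=D_r\cap\partial\R^2_+$ and $A_{r,s}=\{x\in\R^2_+: r\le|x|\le s\}$. The Euclidean tension field is $\tau(u)=\Delta u+|\nabla u|^2u$. We fix $\chi\in C_c^\infty(D_4)$ with $0\le\chi\le1$ and $\chi=1$ on $D_3$, and set $\chi_r=\chi(\cdot/r)$.

\section{Some basic lemmas}

Equation \eqref{LLG} says that $\alpha u_t-\beta u\times u_t$ is $\alpha^2+\beta^2$ times the tangential part of $H$. In isothermal coordinates at a boundary point it therefore reads
\begin{equation}\label{loc}
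\tau(u)=\varrho(x)\,(u_t+\kappa\,u\times u_t)+f(x,t,u),\qquad u=\varphi\ \text{ on }\partial\R^2_+.
\end{equation}
Here $\kappa=-\beta/\alpha$, the function $\varrho$ is smooth and positive, and $f(x,t,\cdot)$ is a smooth vector field on $S^2$. Since $u_t=0$ on the boundary, every cut-off function $\eta(x)$ satisfies
\begin{equation}\label{LE}
\frac12\frac{d}{dt}\int\eta|\nabla u|^2=-\int\eta\,(\varrho|u_t|^2+f\cdot u_t)-\int u_t\cdot\partial_ju\,\partial_j\eta,
\end{equation}
and consequently
\begin{equation}\label{LE2}
\frac{d}{dt}\int\eta^2|\nabla u|^2+\int\varrho\eta^2|u_t|^2\le C\int\big(|\nabla\eta|^2|\nabla u|^2+\eta^2|f|^2\big).
\end{equation}
In the stereographic coordinate $w=(u^1+iu^2)/(1+u^3)$, and with $\gamma=(1+i\kappa)^{-1}$, equation \eqref{loc} becomes
\begin{equation}\label{chart}
\cL w:=w_t-\frac\gamma\varrho\Delta w=Q(w):=-\frac\gamma\varrho\Big(\frac{2\overline w}{1+|w|^2}\sum_j(\partial_jw)^2+\hat f(x,t,w)\Big),
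\end{equation}
where $\hat f$ is the coordinate expression of $f$. As $\operatorname{Re}\gamma>0$, the local $L^q$ and Schauder estimates apply to $\cL$. We refer to them as \emph{linear theory}.

We call a sequence of smooth solutions $u_k$ of \eqref{loc}, with fixed $\kappa$, \emph{flat} if its data satisfy $\varrho_k\to1$, $f_k\to0$ and $\varphi_k\to p$ in $C^\infty$, where $\varphi_k(0)=p=(0,0,1)$. We begin with small energy regularity. This is well known (compare \cite{GH,Harpes}), and we include a proof of the form we need.

\begin{lem}\label{epsreg}
Let $O\subset\R^2_+$ be connected and relatively open, and suppose that it meets $\partial\R^2_+$. If $u_k$ is a flat sequence on $O\times(a,b]$ with $\sup_tE(u_k(t);O)\to0$, then $u_k\to p$ in $C^\infty_{loc}(O\times(a,b])$.
\end{lem}

\begin{proof}
We omit the index $k$, and all convergences are local. By \eqref{LE2}, $\iint|u_t|^2\to0$. Theorem \ref{elliptic} below and Ladyzhenskaya's inequality then give $\iint|\nabla u|^4\to0$. Solving \eqref{loc} for $u_t$, we find
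\[
(1+\kappa^2)\varrho\,u_t=\Delta u+|\nabla u|^2u-\kappa\dv(u\times\nabla u)-f+\kappa\,u\times f .
\]
Differentiate in $t$ and test with $\eta^2u_t$, where $\eta$ is a space-time cut-off function. Since $u\cdot u_t=0$ and $(u\times\partial_ju_t)\cdot\partial_ju_t=0$, we obtain
\[
\frac{d}{dt}\int\varrho\eta^2|u_t|^2+\frac1C\int|\nabla(\eta u_t)|^2\le C\int|\nabla u|^2|\eta u_t|^2+C\int_{\supp\eta}|u_t|^2+o(1).
\]
The first term on the right is at most $C\|\nabla u\|_{L^4(\supp\eta)}^2\|\eta u_t\|_{L^2}\|\nabla(\eta u_t)\|_{L^2}$. By the inequalities of Young and Gronwall, $u_t\to0$ in $L^\infty_tL^2_x$. Theorem \ref{elliptic} now shows that $u\to p$ in $L^\infty_tW^{2,2}_x$. Hence \eqref{chart} holds with $w\to0$ and $Q(w)\to0$ in every $L^q$, $q<\infty$, and linear theory finishes the proof.
\end{proof}

Next we consider a single map. Let $K\ge32$ and let $\phi\in C^\infty(D_{2K}^+,S^2)$ satisfy $E(\phi;D^+_{2K})\le\Lambda$. Put $p=\phi(0)$ and $\tau=\tau(\phi)$, and let $X$ be any positive number with
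\begin{equation}\label{X}
X\ge\|\tau\|_{L^2(D_{2K}^+)}+\frac1KE(\phi;A_{K,2K})+\int_{\partial^0D^+_{2K}}|\partial_1\phi|^2 .
\end{equation}
Through Proposition \ref{quant}, constants depend only on $\Lambda$; in particular \emph{they do not depend on $K$}. By $\varpi$ we denote bounded nondecreasing functions on $(0,\infty)$, depending only on $\Lambda$, with $\varpi(0+)=0$. Let $\eta\in C_c^\infty(D_{2K})$ satisfy $0\le\eta\le1$, $\eta=1$ on $D_K$ and $K|\nabla\eta|+K^2|\nabla^2\eta|\le C$. Note that
\begin{equation}\label{wallosc}
|\phi-p|\le C\sqrt X\quad\text{on }\partial^0D_8^+.
\end{equation}

\begin{lem}[Pohozaev estimate]\label{poho}
We have $\int_{\partial\R^2_+}\eta|\nabla\phi|^2\le CX$.
\end{lem}

\begin{proof}
The tensor $T_{ij}=\partial_i\phi\cdot\partial_j\phi-\frac12|\nabla\phi|^2\delta_{ij}$ satisfies $\partial_iT_{i2}=\tau\cdot\partial_2\phi$. Hence
\[
\frac12\int_{\partial\R^2_+}\eta\big(|\partial_2\phi|^2-|\partial_1\phi|^2\big)=-\int\eta\,\tau\cdot\partial_2\phi-\int T_{i2}\,\partial_i\eta\le CX.\qedhere
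\]
\end{proof}

The next lemma is an inhomogeneous form of the logarithmic Bochner formula for harmonic maps, see \cite{SY}. Its point is that derivatives of $\tau$ occur only in divergence form.

\begin{lem}\label{bochner}
Put $q=|\nabla\phi|^2/X$ and $\lambda=\log(1+q)$. There are an absolute constant $C_0$ and a smooth vector field $V$ such that
\[
\Delta\lambda\ge\dv V-C_0|\nabla\phi|^2-\frac{|\tau|^2}{X},\qquad|V|\le\frac{|\tau|}{\sqrt X}.
\]
\end{lem}

\begin{proof}
Let $z=x_1+ix_2$. Equip $\phi^*TS^2\otimes\mathbb C$ with its Hermitian product, linear in the first variable, and put $D=\nabla_{\partial_z}$, $\overline D=\nabla_{\partial_{\bar z}}$. Set $a=\phi_z$, $b=\overline Da=\tau/4$ and $S=|a|^2+X/4$. Then $\lambda-\log S$ is constant, and $\bar\partial S=\langle b,a\rangle+\langle a,Da\rangle$. We compute
\begin{align*}
\partial\frac{\langle a,Da\rangle}{S}&=\frac{|Da|^2+\langle a,\overline DDa\rangle}{S}-\frac{|\langle a,Da\rangle|^2+\langle a,Da\rangle\langle a,b\rangle}{S^2},\\
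\bar\partial\frac{\langle a,b\rangle}{S}&=\frac{|b|^2+\langle a,D\overline Da\rangle}{S}-\frac{|\langle a,b\rangle|^2+\langle a,Da\rangle\langle a,b\rangle}{S^2}.
\end{align*}
The mixed terms cancel in the difference, so
\[
\partial\bar\partial\log S=2\operatorname{Re}\partial\frac{\langle b,a\rangle}{S}+\frac{S|Da|^2-|\langle a,Da\rangle|^2}{S^2}-\frac{S|b|^2-|\langle a,b\rangle|^2}{S^2}+\frac{\langle a,[\overline D,D]a\rangle}{S}.
\]
The second term is nonnegative, the third is at least $-4|b|^2/X$, and the last is $O(|\nabla\phi|^2)$. The lemma follows with $V^1+iV^2=4\langle b,a\rangle/S$.
\end{proof}

We fix $\epsilon_0=\min\{1,(2C_0)^{-1}\}$.

\begin{prop}[Quantitative Lemaire theorem]\label{lemaire}
The following hold.
\begin{itemize}
\item[(1)] $\|\phi-p\|_{L^2(D_8^+)}\le\varpi(X)$.
\item[(2)] If $E(\phi;A_{1,8})\le\epsilon_0$, then $E(\phi;A_{2,7})\le CX$.
\end{itemize}
\end{prop}

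\begin{proof}
We may assume $X\le1/2$. Lemma \ref{bochner} gives $-\Delta(\eta\lambda)\le m-\dv W$, where
\[
m=\eta\big(C_0|\nabla\phi|^2+|\tau|^2/X\big)+|V||\nabla\eta|+\lambda|\Delta\eta|,\qquad W=\eta V+2\lambda\nabla\eta .
\]
We have $\|V\|_{L^2}\le1$, $\int_{A_{K,2K}}q\le K$ and $\lambda\le\min\{q,\sqrt q\}$. Therefore
\[
\|m\|_{L^1}+\|W\|_{L^2}\le C.
\]
Let $G$ and $P$ be the Green function and the Poisson operator of $\R^2_+$. For $x\in D_8^+$,
\[
0\le G(x,\xi)\le\frac1{2\pi}\log\Big(1+\frac{16}{|x-\xi|}\Big),\qquad|\nabla_\xi G(x,\xi)|\le C\min\big\{|x-\xi|^{-1},|x-\xi|^{-2}\big\}.
\]
By concavity of the logarithm, $P[\eta\lambda]\le\log(1+\Pi)$ with $\Pi=P[\eta q]$. Green's formula thus gives, on $D_8^+$,
\begin{equation}\label{rep}
\lambda\le\log(1+\Pi)+I_1+I_2,\qquad I_1=\int G\,m\,d\xi,\quad I_2=\int|\nabla_\xi G||W|\,d\xi .
\end{equation}
The Poisson kernel is at most $|x-\xi|^{-1}$, so Lemma \ref{poho} and Minkowski's inequality yield $\|\Pi\|_{L^{3/2}(D_8^+)}\le C$.

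Integrating \eqref{rep}, we get $\int_{D_8^+}\lambda\le C$. Hence the subset of $D_8^+$ where $|\nabla\phi|^2>\sqrt X$ has area at most $C/|\log X|$, and
\[
\int_{D_8^+}|\nabla\phi|\le CX^{1/4}+C|\log X|^{-1/2}.
\]
Together with \eqref{wallosc} and the Sobolev inequality, this proves (1).

For (2), observe that $I_2\le C+C\int_{D_{16}^+}|x-\xi|^{-1}|W|\,d\xi$. Trudinger's inequality \cite[Lemma 7.13]{GT} therefore gives $\int_{D_8^+}e^{6I_2}\le C$. We treat $I_1$ as in Brezis and Merle \cite{BM}. For $x\in A_{2,7}$, the points $\xi\notin A_{1,8}$ contribute at most $C$ to $I_1(x)$. The remaining mass is $m_0=\int_{A_{1,8}}m\le C_0\epsilon_0+X\le1$. If $m_0>0$, Jensen's inequality gives
\[
e^{6I_1(x)}\le C\int_{A_{1,8}}\Big(1+\frac{16}{|x-\xi|}\Big)^{3m_0/\pi}\frac{m(\xi)}{m_0}\,d\xi .
\]
In either case $\int_{A_{2,7}}e^{6I_1}\le C$. By \eqref{rep} we have $q\le(1+\Pi)e^{I_1}e^{I_2}$, and H\"older's inequality with exponents $3/2,6,6$ shows that $\int_{A_{2,7}}q\le C$.
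\end{proof}

We turn to quantization. The bound for the Hopf differential in the next proof follows Topping \cite{Topping}, and the argument for the counting function is modeled on Allard's strong constancy lemma \cite{Allard}.

\begin{prop}[Quantization estimate]\label{quant}
If $E(\phi;A_{1,8})\le\epsilon_0$, then
\[
\dist\Big(\frac14\int\chi|\nabla\phi|^2|\phi-p|^2,\ 4\pi\Z\Big)\le\varpi(X)\,X .
\]
\end{prop}

\begin{proof}
We may assume $X\le1$. The function $\Phi=4\phi_z\cdot\phi_z$ satisfies $\bar\partial\Phi=2\tau\cdot\phi_z$. Multiply it by a cut-off function which equals $1$ on $D_4$ and is supported in $D_7$, and extend by zero to $\R^2$. By Lemma \ref{poho} and Proposition \ref{lemaire}(2), the $\bar\partial$-derivative of the result is a measure of mass at most $CX$. Cauchy's formula gives $\|\Phi\|_{L^{3/2}(D_4^+)}\le CX$. Put $\delta=X\varpi(X)^{2/3}+X^{3/2}$, with $\varpi$ from Proposition \ref{lemaire}(1). That proposition, Lemma \ref{poho}, \eqref{wallosc} and the Sobolev inequality on $A_{3,4}$ imply
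\begin{equation}\label{delta}
\int_{D_4^+}(|\Phi|+|\tau|)|\phi-p|+\int_{A_{3,4}}|\nabla\phi||\phi-p|^2+\int_{\partial^0D_4^+}|\nabla\phi||\phi-p|^2\le C\delta .
\end{equation}

Let $s_1\ge s_2$ be the singular values of $d\phi$, and let $J=s_1s_2$. Since $|\Phi|=s_1^2-s_2^2$, we have $|s_j^2-J|\le|\Phi|$. Thus every $C^1$ vector field $Y$ on $S^2$ satisfies
\[
\partial_j\big(Y(\phi)\cdot\partial_j\phi\big)=\tau\cdot Y(\phi)+J\,(\dv Y)(\phi)+O\big(|\Phi||\nabla Y|(\phi)\big).
\]
For $\omega\in S^2$ define
\[
\cN(\omega)=\sum_{\phi(x)=\omega}\chi(x),\qquad\Theta(\omega)=\tfrac12|\omega-p|^2,\qquad\|Y\|_*=\sup_{\omega\ne p}\Big(\frac{|Y|}{|\omega-p|^2}+\frac{|\nabla Y|}{|\omega-p|}\Big).
\]
The area formula, integration by parts and \eqref{delta} give
\begin{equation}\label{count}
\Big|\int_{S^2}\cN\dv Y\Big|\le C\delta\|Y\|_*,\qquad\Big|\frac14\int\chi|\nabla\phi|^2|\phi-p|^2-\int_{S^2}\cN\Theta\Big|\le C\delta .
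\end{equation}

Let $\xi\in\R^2$ be the stereographic coordinate on $S^2\setminus\{p\}$, and let $B_r=\{|\xi|<r\}$. The first inequality in \eqref{count} shows that $|\int\cN\,\partial_i\psi\,d\xi|\le C\delta\|\nabla\psi\|_{L^\infty}$ for all $\psi\in C_c^1(B_3)$. By the Hahn-Banach theorem, $\partial_i\cN=\partial_j\mu_{ij}$ in $B_3$, where the $\mu_{ij}$ are measures on $\overline{B_3}$ of mass at most $C\delta$. Let $\Gamma$ be the fundamental solution of $\Delta$ and put $\cN_1=\partial_i\partial_j\Gamma*\mu_{ij}$. Then $\cN-\cN_1$ is harmonic in $B_3$, and in particular $\cN_1\in L^1_{loc}(B_3)$. Applying the weak $(1,1)$ inequality of Calder\'on and Zygmund to mollifications of $\mu_{ij}$, we find that $|\cN_1|\le C\delta$ on $B_1$ outside a set of measure at most $1$.

Fix a radial $\psi\in C_c^\infty(B_1)$ with integral $1$. We have $|\psi*\cN_1|\le C\delta$, and $\cN-\cN_1=\psi*(\cN-\cN_1)$ on $B_1$. Moreover, $\cN$ takes integer values almost everywhere outside $\phi(A_{3,4})$, and this set meets $B_1$ in measure at most $\epsilon_0/2$. Hence there is $\xi_0\in B_1$ with
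\begin{equation}\label{integer}
n:=\cN(\xi_0)\in\Z,\qquad|n-\psi*\cN(\xi_0)|\le C\delta .
\end{equation}

Finally, the smooth density $\Theta\,dA-4\pi\psi(\xi_0-\xi)\,d\xi$ on $S^2$ has integral zero. So it equals $\dv Y\,dA$ for a vector field $Y$ which is bounded in $C^2$, uniformly in $\xi_0$. Since $\dv Y(p)=0$, we can subtract a divergence free field having the same $1$-jet as $Y$ at $p$. Then $\|Y\|_*\le C$, and \eqref{count} and \eqref{integer} give $|\int\cN\Theta-4\pi n|\le C\delta$. The second inequality in \eqref{count} completes the proof.
\end{proof}

We close this section with two known results. The first is Theorem 2.1 of Jost, Liu and Zhu \cite{JLZ} with vanishing spinor. Its interior counterpart, without the term involving $\varphi$, is \cite[Lemma 2.1]{DT}.

\begin{thm}\label{elliptic}
Let $\phi\in W^{2,2}(D_1^+,S^2)$ have boundary values $\varphi$ on $\partial^0D_1^+$ with $\|\varphi\|_{C^2}\le C$. If $E(\phi;D_1^+)$ is sufficiently small, then
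\[
\|\nabla\phi\|_{W^{1,2}(D_{1/2}^+)}\le C\big(\|\nabla\phi\|_{L^2(D_1^+)}+\|\tau(\phi)\|_{L^2(D_1^+)}+\|\varphi'\|_{C^1}\big).
\]
\end{thm}

\begin{thm}[\cite{EI}]\label{green}
Let $U$ be a bounded smooth planar domain, and let $\varrho\ge1/2$ range over a bounded subset of $C^\infty(\overline U)$. The Dirichlet Green function $\mathcal G(x,\xi,t)$ of $\cL$ on $U$ vanishes if $x$ or $\xi$ lies on $\partial U$. For $i,j\in\{0,1\}$ and $0<t\le3$ it satisfies
\[
|\nabla_x^i\nabla_\xi^j\mathcal G|\le Ct^{-1-(i+j)/2}e^{-|x-\xi|^2/(Ct)}.
\]
\end{thm}

\section{Boundary regularity}

We first treat the model case of a cluster which stays in a small half-disc during a time interval of length about one.

\begin{thm}\label{model}
Let $0<c<1$, $I=[-c,1+c]$ and $d_k\to0$. Let $u_k$ be a flat sequence on $D_8^+\times I$ such that
\begin{itemize}
\item[(a)] $E(u_k(t);D_8^+)\le\Lambda$ for $t\in I$, and $\int_I\int_{D_8^+}|\partial_tu_k|^2\to0$;
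\item[(b)] $\sup\{E(u_k(t);A_{r,2r}):t\in I,\ d_k/2\le r\le4\}\to0$.
\end{itemize}
Then
\[
\int_0^1\int_{D_{d_k}^+}|\partial_tu_k|^2\,dx\,dt=o(d_k^2).
\]
\end{thm}

\begin{proof}
We omit the index $k$. Terms $o(\cdot)$ refer to $k\to\infty$ and are uniform in $x$ and $t$. Put $I'=[-c/2,1+c]$ and $I''=[-c/4,1+c]$. Fix a smooth convex domain $U$ with $D_1^+\subset\overline U\subset D_2^+$.

By (b), Lemma \ref{epsreg} applies to the rescalings of $u$ at all scales between $d$ and $2$. Hence $u\to p$ in $C^\infty(A_{1/4,2}\times I')$, and
\begin{equation}\label{neck}
|u-p|+|x||\nabla u|+|x|^2|\nabla^2u|=o(1)\quad\text{on }A_{d,2}\times I'.
\end{equation}
Set $a(t)^2=E(u(t);A_{2d,7d})$. We apply Proposition \ref{lemaire} to $u(d\,\cdot,t)$ with $K=1/d$. In \eqref{X} we may take $X=Cd(1+\|\tau(u(t))\|_{L^2(D_2^+)})$, which is $O(d)$ in $L^2(I)$ by (a). It follows that
\begin{equation}\label{crude}
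\int_Ia^2\,dt\le Cd,\qquad\int_I\int_{D_{8d}^+}|u-p|^2=o(d^2).
\end{equation}

\medskip
\noindent\textbf{Claim 1:} \emph{There is a solution $v$ of \eqref{loc} on $\overline U\times I''$ with $v=u$ on $\partial U$ such that}
\begin{equation}\label{close}
v\to p\ \text{ in }C^\infty(\overline U\times I''),\qquad\int_{I''}\int_U|u-v|^2=o(d^2).
\end{equation}

\medskip
Let $w$ and $\hat\varphi(x_1)$ be the stereographic coordinates of $u$ on $A_{d,2}$ and of $\varphi$. Define
\[
\widetilde w=(1-\chi_d)w+\chi_d\hat\varphi,\qquad F=\cL\widetilde w-Q(\widetilde w),\qquad\jx=d+|x| .
\]
By \eqref{neck}, $|\widetilde w|+\jx|\nabla\widetilde w|=o(1)$. Let $m(t)=d\sup_{A_{3d,4d}}|\nabla w(t)|$. Integrating along circular arcs from the boundary, we get $|w-\hat\varphi|\le C(m+d)$ on $A_{3d,4d}$. Thus $F$ is supported in $D_{4d}^+$, and $|F|\le Cd^{-2}(m+d)$. We have $m=o(1)$ by \eqref{neck}. The planar inequality $\|\psi\|^2_{L^\infty}\le C\|\psi\|_{L^2}\|\psi\|_{C^1}$, rescaled to $A_{3d,4d}$, also gives $m^2\le Ca$. So $\|m\|_{L^2(I')}\le Cd^{1/4}$ by \eqref{crude}.

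Put $s=7/8$. For $q\in\{2,\infty\}$ define
\[
[F]_{q,\nu}=\sup_{x\in U}\jx^\nu\|F(x,\cdot)\|_{L^q(I')},\qquad\|Z\|_q=[Z]_{q,s}+[\nabla Z]_{q,1+s}.
\]
The preceding estimates say that
\begin{equation}\label{F}
[F]_{\infty,2+s}=o(d^s),\qquad[F]_{2,2+s}\le Cd^{s+1/4}=Cd^{9/8}.
\end{equation}
If $\cL Z$ is bounded and $Z$ vanishes on the parabolic boundary of $U\times I'$, then
\begin{equation}\label{lin}
\|Z\|_q\le C[\cL Z]_{q,2+s}.
\end{equation}
Indeed, by Theorem \ref{green} the kernel $\mathcal K(x,\xi)=\int_0^3|\nabla_x\mathcal G|\,dt$ is at most $C/|x-\xi|$. Since $0\in\partial U$, it is also at most $C|\xi|/|x|^2$ when $|\xi|\le|x|/2$. As $0<s<1$, this gives
\[
\int_U\mathcal K(x,\xi)\langle\xi\rangle^{-2-s}\,d\xi\le C\jx^{-1-s}.
\]
Duhamel's formula and Minkowski's inequality now bound $[\nabla Z]_{q,1+s}$. The bound for $[Z]_{q,s}$ follows by integrating $\nabla Z$ along the circles $|x|=\mathrm{const}$ up to $\partial U$.

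We now solve
\begin{equation}\label{fix}
\cL Z=F+Q(\widetilde w)-Q(\widetilde w-Z)
\end{equation}
with zero data on the parabolic boundary. If $\|Z_j\|_\infty=o(d^s)$ for $j=1,2$, then $|Z_j|+\jx|\nabla Z_j|=o(1)$, and therefore
\[
|Q(\widetilde w-Z_1)-Q(\widetilde w-Z_2)|\le o(1)\big(\jx^{-2}|Z_1-Z_2|+\jx^{-1}|\nabla(Z_1-Z_2)|\big).
\]
By \eqref{F} and \eqref{lin}, the contraction principle gives a solution of \eqref{fix} with $\|Z\|_\infty=o(d^s)$. The same estimates with $q=2$ give $\|Z\|_2\le Cd^{9/8}$. Since $|x|^{-s}\in L^2(U)$, we conclude that
\begin{equation}\label{Zsmall}
\|Z\|_{L^2(U\times I')}\le Cd^{9/8}.
\end{equation}

The function $\hat w=\widetilde w-Z$ solves \eqref{chart}, satisfies $|\hat w|+\jx|\nabla\hat w|=o(1)$, and is smooth for $t>-c/2$ by linear theory. Let $v$ be the map with coordinate $\hat w$. Then $v=u$ on $\partial U$. The second assertion in \eqref{close} follows from \eqref{Zsmall} outside $D_{4d}$, and from \eqref{crude} and $|v-p|=o(1)$ inside.

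On $\overline U\setminus D_{1/4}$, the first assertion in \eqref{close} follows from linear theory. Near the origin, test \eqref{chart} with $\varrho\eta^2\overline{(\hat w-\hat\varphi)}$, where $\eta\in C_c^\infty(D_1)$ equals $1$ on $D_{3/4}$, and take real parts. The quadratic term is absorbed because $|\hat w-\hat\varphi|=o(1)$. We obtain $\int_{I'}E(v(t);D_{3/4}^+)\,dt\to0$. By \eqref{LE2}, $E(v(t);D_{1/2}^+)=o(1)$ for $t\ge-c/3$, and Lemma \ref{epsreg} applies. This proves Claim 1.

\medskip
From now on $t\in I''$. Put
\[
y=u-v,\qquad\ell(t)=\|y\|_{L^2(U)},\qquad b(t)=\|y_t\|_{L^2(U)},\qquad\cE(t)=\frac12\int_U|\nabla y|^2 .
\]
Then $\|\ell\|_{L^2(I'')}=o(d)$ and $\|b\|_{L^2(I'')}=o(1)$. We write $\cR$ for any function of $t$ such that
\[
|\cR|\le\sigma b+\sigma^2\quad\text{for some }\sigma=\sigma(t)\ge0\text{ with }\|\sigma\|_{L^2(I'')}=o(d).
\]
Examples are $\ell b$, $\ell^2$, $d\ell$, $o(d)b$ and $o(d^2)$. Note that $\int_{I''}|\cR|=o(1)$.

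Let $\Xi=\tau(u)-\tau(v)$. Since $u\times u_t-v\times v_t=u\times y_t+y\times v_t$, equation \eqref{loc} gives
\begin{equation}\label{Xi}
|\Xi|\le C(|y_t|+|y|),\qquad\Xi\cdot y_t\ge\tfrac12|y_t|^2-C|y|^2 .
\end{equation}
We also have
\begin{equation}\label{Dy}
-\Delta y=-\Xi+|\nabla u|^2u-|\nabla v|^2v .
\end{equation}
Because $u\cdot y=-v\cdot y=\frac12|y|^2$, this implies
\begin{equation}\label{Dyy}
-\Delta y\cdot y=-\Xi\cdot y+\tfrac12\big(|\nabla u|^2+|\nabla v|^2\big)|y|^2 .
\end{equation}

\medskip
\noindent\textbf{Claim 2:} \emph{For a suitable fixed $K$, the map $u(d\,\cdot,t)$ satisfies \eqref{X} with a number $X=X(t)$ such that}
\begin{equation}\label{Xest}
X\le Cdb+\cR,\qquad\int_{U\setminus D_{3d}}|\nabla y|^2\le CX+\cR .
\end{equation}

\medskip
Multiply \eqref{Dyy} by $\zeta^2$, where $\zeta=0$ on $D_{2d}$, $\zeta=1$ outside $D_{3d}$ and $|\nabla\zeta|\le C/d$. On $\supp\zeta$ we have $|y|=o(1)$ and $|\nabla u|^2\le2|\nabla y|^2+o(1)$, so the term $|\nabla y|^2|y|^2$ can be absorbed. Poincar\'e's inequality on $A_{2d,3d}$, where $y$ vanishes on the flat part of the boundary, then gives
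\begin{equation}\label{ext}
\int_{U\setminus D_{3d}}|\nabla y|^2\le Ca^2+\cR .
\end{equation}
For fixed $K$, let $X$ be $d^3$ plus the right side of \eqref{X} for $u(d\,\cdot,t)$. By \eqref{close}, \eqref{Xi} and \eqref{ext},
\begin{align*}
X&=d^3+d\|\tau(u)\|_{L^2(D_{2Kd}^+)}+\frac1KE(u;A_{Kd,2Kd})+d\int_{\partial^0D_{2Kd}^+}|\varphi'|^2\\
&\le Cdb+\frac CKa^2+\cR ,
\end{align*}
where $C$ does not depend on $K$. By Proposition \ref{lemaire}(2), $a^2\le CX$, again with $C$ independent of $K$. We fix $K$ so large that the term $Ca^2/K$ is absorbed. This proves Claim 2.

\medskip
By \eqref{Xest}, $X\to0$ in $L^1(I'')$, and so $\varpi(X)\to0$ in $L^2(I'')$. Consequently
\begin{equation}\label{negl}
o(1)X,\qquad o(d)\sqrt X,\qquad\varpi(X)X\qquad\text{are all of the form }\cR .
\end{equation}

\medskip
\noindent\textbf{Claim 3:} \emph{For $\psi=v-p$ and for $\psi=v_t$ we have $\int\chi_d|\nabla u|^2\,u\cdot\psi=\cR$.}

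\medskip
In both cases $\psi(0,t)=0$ and $\|\psi(t)\|_{C^2}=o(1)$, so $|\psi|=o(d)$ on $D_{4d}^+$. Write $|\nabla u|^2u=\tau(u)-\Delta(u-p)$. The term with $\tau(u)$ is at most $o(d)X$. By Green's formula, the other term is at most
\[
\int_{D_{4d}^+}|u-p||\Delta(\chi_d\psi)|+\int_{\partial^0D_{4d}^+}\big(|\nabla u||\psi|+|\varphi-p||\nabla(\chi_d\psi)|\big).
\]
Lemma \ref{poho} gives $\int_{\partial^0D_{4d}^+}|\nabla u|\le C\sqrt X$. Proposition \ref{lemaire}(2), \eqref{wallosc} and Poincar\'e's inequality give $\int_{A_{3d,4d}}|u-p|\le Cd^2\sqrt X$. Moreover, $\Delta(\chi_d\psi)$ is $o(1)$ on $D_{3d}^+$ and $o(1/d)$ on $A_{3d,4d}$. The displayed expression is therefore at most $o(d)\sqrt X+o(d^2)$, and Claim 3 follows from \eqref{negl}.

\medskip
\noindent\textbf{Claim 4:} \emph{We have}
\begin{equation}\label{key}
\dist(\cE,4\pi\Z)=\cR,\qquad\cE'=-\int_U\Xi\cdot y_t+\cR .
\end{equation}

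\medskip
Integrating \eqref{Dyy}, we get $\cE=\frac14\int_U|\nabla u|^2|y|^2+\cR$. By \eqref{Xest} and \eqref{negl},
\[
\int_U(1-\chi_d)|\nabla u|^2|y|^2\le o(1)\int_{U\setminus D_{3d}}|\nabla y|^2+\ell^2=\cR .
\]
Since $|y|^2=|u-p|^2-2u\cdot(v-p)$, Claim 3 yields
\[
\cE=\frac14\int\chi_d|\nabla u|^2|u-p|^2+\cR .
\]
Proposition \ref{quant} and \eqref{negl} give the first assertion.

For the second, multiply \eqref{Dy} by $y_t$, which vanishes on $\partial U$. Using $u\cdot y_t=-u\cdot v_t$, $v\cdot y_t=-y\cdot u_t$ and $u\cdot v_t=y\cdot v_t$, we find
\[
\cE'+\int_U\Xi\cdot y_t=\int_U|\nabla v|^2\,y\cdot y_t-\int_U\big(|\nabla u|^2-|\nabla v|^2\big)\,u\cdot v_t .
\]
The first integral on the right is $O(\ell b)$. Split the second by $1=\chi_d+(1-\chi_d)$. The part with $\chi_d$ is $\cR+o(d^2)$ by Claim 3. In the other part we have $|u\cdot v_t|\le o(1)|y|$, so it is at most $o(1)\int_{U\setminus D_{3d}}|\nabla y|^2+\ell^2=\cR$. This proves Claim 4.

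\medskip
By \eqref{Xi} and \eqref{key}, the total variation of $\cE$ on $I''$ is $o(1)$, and $\dist(\cE,4\pi\Z)=o(1)$ at some time. So for large $k$ the nearest multiple $4\pi n$ of $4\pi$ does not depend on $t$. Thus, for some $\sigma$ with $\|\sigma\|_{L^2(I'')}=o(d)$,
\[
|\cE-4\pi n|\le\sigma b+\sigma^2,\qquad\tfrac12b^2\le-\cE'+\sigma b+\sigma^2 .
\]
Choose $\theta\in C_c^\infty((-c/4,1+c))$ with $0\le\theta\le1$ and $\theta=1$ on $[0,1]$. Then
\[
\frac12\int\theta^2b^2\le\int2\theta\theta'(\cE-4\pi n)+\int\theta^2(\sigma b+\sigma^2)\le C\int\theta(\sigma b+\sigma^2).
\]
Young's inequality gives $\int_0^1b^2\le C\int\sigma^2=o(d^2)$. Since $\|v_t\|_{L^2(D_d^+)}=o(d)$, the theorem follows.
\end{proof}

It remains to find, near a hypothetical boundary singularity, time intervals to which the model case applies.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Multiplying the equation by $u_t$ gives
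\[
\frac{d}{dt}E(u;M)+C^{-1}\int_M|u_t|^2\le C.
\]
Hence $E(u(t);M)\le\Lambda$ and $u_t\in L^2(M\times[0,T))$. Choose isothermal coordinates on $D_1^+$ centered at $x_0$. After rescaling time and rotating $S^2$, the map $u$ solves \eqref{loc} with $\varrho(0)=1$ and $\varphi(0)=p=(0,0,1)$. Put
\[
e(t)=\int_t^T\big(1+\|u_t\|^2_{L^2(D_1^+)}+\|\tau(u)\|^2_{L^2(D_1^+)}\big)\,ds ,
\]
so that $e(t)\to0$ as $t\uparrow T$. If $\eta$ is a cut-off function in $D_1$ with $|\eta|\le1$ and $|\nabla\eta|\le C/r$, then \eqref{LE} gives, for $t'<t<T$,
\begin{equation}\label{move}
\begin{split}
\Big|\int\eta|\nabla u(t)|^2-\int\eta|\nabla u(t')|^2\Big|&\le Ce(t')+\frac Cr\int_{t'}^t\|u_t\|_{L^2(\supp\eta)}\,ds\\
&\le Ce(t')+\frac Cr\sqrt{(t-t')e(t')}.
\end{split}
\end{equation}
In particular, near the origin the measures $|\nabla u(t)|^2dx$ converge weakly to a measure $\mu$ as $t\uparrow T$. Assertion \eqref{noconc} means that $\mu(\{0\})=0$. Suppose instead that $\mu(\{0\})>0$.

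Let $\epsilon_1=\epsilon_0/10$, and choose a small $\bar r>0$ with $\mu(D_{2\bar r}\setminus\{0\})<\epsilon_1$. Call a pair $(s,t)$ \emph{charged} if $0<s\le\bar r$ and $E(u(t);A_{s,2s})\ge\epsilon_1$. We shall use the rescaled form of Proposition \ref{lemaire}(2): if $E(u(t);A_{r,8r})\le\epsilon_0$, $K\ge32$ and $2Kr\le1$, then
\begin{equation}\label{scaled}
E(u(t);A_{2r,7r})\le C\Big(r\|\tau(u(t))\|_{L^2(D_1^+)}+\frac1KE(u(t);A_{Kr,2Kr})+Kr^2\Big).
\end{equation}

\medskip
\noindent\textbf{Claim 5:} \emph{There are charged pairs $(s,t)$ with $t$ arbitrarily close to $T$.}

\medskip
Suppose not, and fix $K$. For small $R$ choose $t\in(T-R^2,T)$ with $R^2\|\tau(u(t))\|_{L^2}^2\le e(T-R^2)$. Summing \eqref{scaled} over $r=2^{-j}R$, $j\ge0$, gives $E(u(t);D_{7R}^+)\le C\Lambda/K+o(1)$ as $R\to0$. By \eqref{move} with $\eta=\chi_R$, we get $\mu(\{0\})\le C\Lambda/K$. As $K$ is arbitrary, this is a contradiction, and Claim 5 follows.

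\medskip
For large $k$ put $r_k=16^{-k}$ and
\[
t_k=\sup\{t<T:(s,t)\text{ is charged for some }s\ge r_k\},\qquad\Delta_k=t_{k+1}-t_k\ge0 .
\]
We have $t_k<T$ by the choice of $\bar r$, and $t_k\to T$ by Claim 5. By continuity, the supremum is attained, and
\begin{equation}\label{uncharged}
E(u(t);A_{s,2s})\le\epsilon_1\qquad\text{for }t\in[t_k,T),\ s\in[r_k,\bar r].
\end{equation}

\medskip
\noindent\textbf{Claim 6:} \emph{If $t_k\le t'_k<T$, $s'_k\ge6r_k$ and $s'_k\to0$, then $E(u(t'_k);A_{s'_k,2s'_k})\to0$.}

\medskip
Let $r=s'_k/3$. By \eqref{uncharged}, $E(u(t'_k);A_{r/2,16r})\le5\epsilon_1=\epsilon_0/2$. Choose $t\in(t'_k-r^2,t'_k)$ with $r^2\|\tau(u(t))\|_{L^2}^2\le e(t'_k-r^2)=o(1)$. By \eqref{move}, $E(u(t);A_{r,8r})\le\epsilon_0$ for large $k$. Then \eqref{scaled} gives $E(u(t);A_{2r,7r})\le C\Lambda/K+o(1)$ for every fixed $K$. A second application of \eqref{move} shows that $E(u(t'_k);A_{3r,6r})\to0$. This proves Claim 6.

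\medskip
Let $k$ be large with $\Delta_{k-1}>0$, and let $(s_k,t_k)$ be charged with $s_k\ge r_k$. Since $t_k>t_{k-1}$, we have $s_k<r_{k-1}=16r_k$. Take a cut-off function $\eta\ge0$ which equals $1$ on $A_{s_k,2s_k}$, is supported in $\{s_k/2\le|x|\le4s_k\}$, and satisfies $|\nabla\eta|\le C/r_k$. Then $\int\eta|\nabla u(t_k)|^2\ge\epsilon_1$. On the other hand, $s_k/2\ge8r_{k+1}$, so Claim 6 gives $\int\eta|\nabla u(t_{k+1})|^2=o(1)$. By \eqref{move}, there is $c_0>0$, independent of $k$, such that
\begin{equation}\label{lower}
\frac1{r_k}\int_{t_k}^{t_{k+1}}\|u_t\|_{L^2(D^+_{64r_k})}\,dt\ge c_0 .
\end{equation}
In particular $\Delta_k>0$. Since $\Delta_{k-1}>0$ for infinitely many $k$, induction shows that \eqref{lower} holds for all large $k$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{slow}
\Delta_k/r_k^2\ge c_0^2/e(t_k)\to\infty .
\end{equation}

\medskip
\noindent\textbf{Claim 7:} \emph{With $c=10^{-3}$, there are infinitely many $k$ such that $\Delta_{k-1}\ge c\Delta_k$ and $\Delta_{k+1}\ge c\Delta_k$.}

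\medskip
Suppose that this fails for all $k\ge k_0$. Since $\Delta_k\to0$, there is $k\ge k_0$ with $\Delta_{k-1}\ge\Delta_k$. Then $\Delta_{k+1}<c\Delta_k$, so the same reasoning applies to $k+1$. By induction $\Delta_j\le Cc^j$ for all large $j$. This contradicts \eqref{slow}, because $r_j^2=256^{-j}$, and Claim 7 follows.

\medskip
Along the indices given by Claim 7, define
\[
R_k=\sqrt{\Delta_k},\qquad d_k=256\,r_k/R_k,\qquad u_k(x,t)=u(R_kx,\,t_k+R_k^2t).
\]
For $t\in[-c,1+c]$ the original time lies in $[t_{k-1},t_{k+2}]$. Since $R_k\to0$, the sequence $u_k$ is flat and satisfies condition (a) of Theorem \ref{model}. We have $d_k\to0$ by \eqref{slow}. Condition (b) follows from Claim 6, because $R_kd_k/2=128r_k\ge6r_{k-1}$. Theorem \ref{model} now gives
\[
\frac1{r_k}\int_{t_k}^{t_{k+1}}\|u_t\|_{L^2(D^+_{256r_k})}\,dt=\frac{256}{d_k}\int_0^1\|\partial_tu_k\|_{L^2(D_{d_k}^+)}\,dt\to0 .
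\]
This contradicts \eqref{lower}, and \eqref{noconc} is proved.

By \eqref{noconc}, $\sup_{T-2r^2\le t<T}E(u(t);D_{2r}^+)\to0$ as $r\to0$. Apply Lemma \ref{epsreg} to the maps $u(r_jx,t'_j+r_j^2t)$, for arbitrary sequences $r_j\to0$ and $t'_j\in[T-r_j^2,T)$. It follows that, for some small $r$,
\[
|u-p|+r|\nabla u|\le1\quad\text{on }D_r^+\times[T-r^2,T).
\]
Linear theory for \eqref{chart} then bounds all derivatives of $u$ near $(x_0,T)$. Since $\partial M$ is compact, the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{app}}]
Let $(x_0,T)$ be a singular point. There are only finitely many singular times, so $u$ is smooth on $\overline\Omega\times[t_0,T)$ for some $t_0<T$. Since \eqref{noconc} fails at $x_0$, Theorem \ref{main} shows that $x_0\notin\partial\Omega$.
\end{proof}

\end{document}
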